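\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks, linktoc=none]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ohat}{\widehat{\Ocal}}
\newcommand{\Phat}{\widehat{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\orto}{\mathrm{O}}
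\newcommand{\chim}{\chi_{\mathrm{m}}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\optprob}[1]{{\arraycolsep=0pt%
  \begin{array}{r@{\ }l}#1\end{array}}}

\title{Complete positivity and finite orthogonality graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C10, 05C15, 11H06, 90C34}

\begin{document}

\begin{abstract}
  DeCorte, Oliveira, and Vallentin expressed the maximum measure of a
  spherical set without orthogonal pairs as an optimization problem
  over continuous functions of completely positive type. We show that
  for every~$n \geq 3$ this measure is the limit of the independence
  ratios of explicit finite subsets of~$S^{n-1}$. Their formulation
  therefore needs neither continuity nor invariance, and to any given
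  precision one linear inequality can replace complete positivity. The
  same finite sets show that the ordinary and measurable chromatic
  numbers of the orthogonality graph are equal. We also remove the
  symmetry and density hypotheses from the general exactness theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The \defi{orthogonality graph}~$G_n$ has vertex set~$S^{n-1}$, two
unit vectors being adjacent when they are orthogonal. We compare two
questions about it.

\begin{enumerate}
\item[(Q1)] What is the supremum~$m_0 = m_0(S^{n-1})$ of the fraction
  of the sphere covered by a measurable independent set of~$G_n$?

\item[(Q2)] What is the infimum of the independence
  ratio~$\alpha(G_n[U]) / |U|$ over finite nonempty
  sets~$U \subseteq S^{n-1}$?
\end{enumerate}

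Question~(Q1) is Witsenhausen's problem~\cite{Witsenhausen}.
Intersecting~$U$ with a random rotation of a measurable independent
set gives
\begin{equation}
\label{eq:averaging}
  m_0 \leq \alpha(G_n[U]) / |U|,
\end{equation}
so the answer to~(Q2) is at least~$m_0$. It could a priori be larger,
since an independent subset of~$U$ need not resemble any measurable
set.

Let~$\omega$ be the uniform probability measure on the sphere. A
function $f\colon [-1,1] \to \R$ is of \defi{positive type} if the
matrix $(f(x \cdot y))_{x,y \in U}$ is positive semidefinite for all
finite~$U \subseteq S^{n-1}$. It is of \defi{completely positive type}
if each of these matrices is completely positive, that is, a sum of
matrices~$vv^{\mathsf T}$ with~$v \geq 0$. Bachoc, Nebe, Oliveira, and
Vallentin~\cite{BNOV} bounded~$m_0$ from above by the value of
\begin{equation}
\label{eq:sphere-problem}
\optprob{
  \text{maximize}&\iint f(x \cdot y)\, d\omega(x) d\omega(y)\\[3pt]
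  &f(1) = 1,\quad f(0) = 0,\\
  &\text{$f$ is continuous and of positive type.}
}
\end{equation}
DeCorte, Oliveira, and Vallentin~\cite[Theorem~1.1]{DOV} proved that
the value becomes exactly~$m_0$ once~$f$ is also required to be of
completely positive type. Their proof takes place in an~$L^2$ space,
where finite sets are negligible, and continuity is what ties it to
the finite matrices. It says nothing about~(Q2).

Our main result is that the two questions have the same answer. Let
$K = \Q(\cos(2\pi/7))$, a totally real cubic field whose ring of
integers~$\Ocal$ is a principal ideal domain. A line in~$\R^n$ spanned
by a vector of~$K^n$ is spanned by some~$x \in \Ocal^n$ with coprime
coordinates, and its \defi{height} is the geometric mean of the
Euclidean lengths of the three conjugates of~$x$. Let~$U_H$ be the
finite set of unit vectors that span a line of height at most~$H$.
Write~$\chi$ for the chromatic number and~$\chim$ for the chromatic
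number with Lebesgue-measurable color classes.

\begin{theorem}
\label{thm:main}
If~$n \geq 3$, then
\begin{enumerate}
\item[(i)] $\alpha(G_n[U_H]) / |U_H| \to m_0(S^{n-1})$
  as~$H \to \infty$;

\item[(ii)] $\chi(G_n[U_H]) = \chi(G_n) = \chim(G_n)$ for all large
  enough~$H$.
\end{enumerate}
\end{theorem}

Part~(i) strengthens the theorem of DeCorte, Oliveira, and Vallentin
in two ways. To state them, define the \defi{lower mean} of an
arbitrary function $A\colon S^{n-1} \times S^{n-1} \to \R$ as the
infimum of $|U|^{-2} \sum_{x,y \in U} A(x, y)$ over finite nonempty
sets~$U$. When $A(x, y) = f(x \cdot y)$ with~$f$ continuous and of
positive type, this is the objective of~\eqref{eq:sphere-problem}.

\begin{corollary}
\label{cor:cp}
Let~$n \geq 3$.
\begin{enumerate}
\item[(i)] The number~$m_0(S^{n-1})$ is the supremum of the lower mean
  over all functions~$A$ that are~$1$ on the diagonal, vanish on
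  orthogonal pairs, and have completely positive finite principal
  submatrices. No continuity, measurability, or invariance is assumed.

\item[(ii)] Add to~\eqref{eq:sphere-problem} the single constraint
  $\sum_{x,y \in U_H} f(x \cdot y) \leq |U_H|\, \alpha(G_n[U_H])$.
  The resulting value is at least~$m_0(S^{n-1})$ and tends to it
  as~$H \to \infty$.
\end{enumerate}
\end{corollary}

The constraint in~(ii) is a sum of the subgraph constraints
of~\cite[\S7.1]{DOV}, so these constraints by themselves are complete.

Hierarchies converging to~$m_0$ were found by Bekker, Kuryatnikova,
Oliveira, and Vera~\cite{BKOV}. Recently Ibiapina, Gomes, Pio, Belo,
and Ferreira~\cite{IGPBF} announced a proof of Kalai's double-cap
conjecture~\cite{Kalai}, which says that~$m_0$ is the
measure~$\delta_n$ of two antipodal caps of radius~$\pi/4$. They
deduce that the \emph{measurable} fractional chromatic number of~$G_n$
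is~$1/\delta_n$ and that $\chim(G_n) = (\sqrt{2} + o(1))^n$. These
results concern measurable sets only, and our proofs do not use them.
Combined with Theorem~\ref{thm:main}, they show that the answer
to~(Q2) is~$\delta_n$, that the ordinary fractional chromatic number
of~$G_n$ (the supremum over finite subgraphs) is~$1/\delta_n$, which
is~$2 + \sqrt{2}$ for~$n = 3$, and that
\[
  \chi(G_n) = (\sqrt{2} + o(1))^n.
\]
For comparison, the finite configurations of
Raigorodskii~\cite{Raigorodskii} give the lower bound
$(2/\sqrt{3} + o(1))^n$.

The closest earlier work is on unit-distance graphs in Euclidean
space. There the ordinary and measurable chromatic numbers were shown
to agree by OpenAI~\cite{OpenAI} for~$n = 2$, by Koshelev, Kupavskii,
and Voronov~\cite{KKV} for~$n = 3$, and by Davies~\cite{Davies}
for~$n \geq 4$. The analogue of part~(i) is due to Li and
Su~\cite{LiSu} for~$n = 2$ and to Davies~\cite{Davies} for~$n \geq 4$;
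Davies also finds his finite graphs over number fields. These proofs
rely on the translation group, which has no counterpart on the sphere,
and Cherkashin and Voronov~\cite[\S6]{CV} list the spherical question
as open. Theorem~\ref{thm:main} settles it for the right angle in
every dimension. We do not treat other angles, and we obtain no rate
of convergence.

Our second result concerns the general exactness
theorem~\cite[Theorem~5.1]{DOV}. A graph $G = (V, E)$ on a topological
space is \defi{locally independent} if each compact independent set
lies in an open one. Given a Borel measure~$\omega$ on~$V$,
let~$\alpha_\omega(G)$ be the supremum of the measures of measurable
independent sets, and let~$\Ccal(V)$ be the closed convex cone
in~$L^2(V \times V)$ generated by the kernels~$f(x) f(y)$
with~$f \geq 0$. Let $\vartheta(G, \Ccal(V))$ be the value of
\begin{equation}
\label{eq:general-problem}
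\optprob{
  \text{maximize}&\iint A(x, y)\, d\omega(x) d\omega(y)\\[3pt]
  &\int A(x, x)\, d\omega(x) = 1,\\[3pt]
  &A(x, y) = 0\quad\text{for~$(x, y) \in E$,}\\
  &\text{$A \in \Ccal(V)$ is continuous.}
}
\end{equation}
The identity $\vartheta(G, \Ccal(V)) = \alpha_\omega(G)$ is proved
in~\cite{DOV} when a compact group of automorphisms acts transitively
on~$V$, the measure~$\omega$ is induced by its Haar measure, and the
group has a bi-invariant metric for which Lebesgue's density theorem
holds. Bekker~\cite{Bekker} extends exactness to certain further
classes of measurable graphs and hypergraphs. For locally independent
graphs, none of the three hypotheses is needed.

\begin{theorem}
\label{thm:general}
If~$G$ is a locally independent graph on a compact Hausdorff space~$V$
and~$\omega$ is a nonzero, finite, inner-regular Borel measure on~$V$,
then $\vartheta(G, \Ccal(V)) = \alpha_\omega(G)$.
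\end{theorem}

\subsection{Outline of the paper}

Theorem~\ref{thm:general} is proved in~\S\ref{sec:general}, which is
independent of the rest of the paper.

As~$H$ grows, the vertices of~$G_n[U_H]$ equidistribute in a
product~$\Omega$ of three spheres, one for each embedding of~$K$, and
a profinite space that records residues. In~\S\ref{sec:limit} we show
that~$\Omega$ has neither larger independent sets nor better colorings
than the sphere. This is where the choice of~$K$ matters. Independent
sets modulo a prime pull back to~$U_H$, as in the coloring of the
rational sphere by Godsil and Zaks~\cite{GZ}, so we need a field with
no small residue fields.

The main step is Theorem~\ref{thm:transfer}, stated
in~\S\ref{sec:heights}: a weak limit of independent sets
of~$G_n[U_H]$ is independent in~$\Omega$ up to a null set of edges. It
rests on a mean-square estimate, proved in~\S\ref{sec:mean-square}.
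The proofs are completed in~\S\ref{sec:proofs}.

\subsection{Notation}

We write~$\one_A$ for the indicator function of~$A$ and~$\E$ for an
average. The relation~$X \ll Y$ means~$X = O(Y)$, and~$X \asymp Y$
means $X \ll Y \ll X$. A vector over a commutative ring is
\defi{primitive} if its coordinates generate the unit ideal.

Throughout,~$n \geq 3$, $r = n - 1$, and~$d = [K : \Q] = 3$. The norm
of a nonzero element or ideal~$e$ of~$\Ocal$
is~$\Nm e = |\Ocal / e|$. In~$K$ the prime~$7$ is totally ramified,
the primes congruent to~$\pm 1$ modulo~$7$ split, and all others are
inert. Hence
\begin{equation}
\label{eq:no-small-primes}
  \Nm \pp \geq 7\qquad\text{for every prime ideal~$\pp$.}
\end{equation}
We write~$\Ohat = \prod_\pp \Ocal_\pp$ for the profinite completion
of~$\Ocal$ and~$\Phat$ for the set of primitive vectors in~$\Ohat^n$.
The set~$\Phat$ is closed and has Haar measure~$\zeta_K(n)^{-1} > 0$.

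%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Exactness without symmetry}
\label{sec:general}

The proof in~\cite{DOV} writes a feasible kernel as a mixture of
rank-one kernels and takes density points in the group. We follow the
same plan, but take density points in the space that parametrizes the
mixture, where the martingale convergence theorem is always available.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Finitely many open independent sets cover~$V$, so we have
$0 < \alpha_\omega(G) < \infty$, and then
$\vartheta(G, \Ccal(V)) \geq \alpha_\omega(G)$
by~\cite[Theorem~3.1]{DOV}.

For the converse let~$A$ be feasible for~\eqref{eq:general-problem}.
By inner regularity the support of~$\omega$ has full measure, so we
may replace~$V$ by it. Then all finite principal submatrices of~$A$
are completely positive~\cite[Theorems~4.1 and~4.7]{DOV}. The formula
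$\varrho(x, y)^2 = A(x, x) + A(y, y) - 2A(x, y)$ defines a continuous
pseudometric, with respect to which~$A$ is continuous. By compactness
there is a $\varrho$-dense sequence~$x_1$, $x_2$, \dots\ in~$V$.

For each~$j$ write
$(A(x_i, x_l))_{i,l \leq j} = \sum_s \alpha_s v_s v_s^{\mathsf T}$
with~$\alpha_s > 0$, $v_s \geq 0$, and
$\sum_i 2^{-i} v_s(i)^2 = 1$. Then $\sum_s \alpha_s \leq \max A$.
Padded with zeros, each~$v_s$ is a point of the compact metrizable
space $\Theta = \prod_i [0, 2^{i/2}]$. Let~$\nu$ be a weak limit
point, as~$j \to \infty$, of the
measures~$\sum_s \alpha_s \delta_{v_s}$. Then
$A(x_i, x_l) = \int t_i t_l\, d\nu(t)$ for all~$i$ and~$l$. The
$\varrho$-isometry~$x_i \mapsto t_i$ therefore extends to a continuous
map~$x \mapsto \phi_x$ from~$V$ to~$L^2(\nu)$ with
\[
  \phi_x \geq 0\qquad\text{and}\qquad
  A(x, y) = \int \phi_x \phi_y\, d\nu\qquad\text{for all~$x$, $y \in V$.}
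\]

Take a refining sequence of finite Borel partitions of~$\Theta$ that
generates the Borel sets, and discard the parts of measure zero.
Let~$\Theta_j(t)$ be the part of the $j$th partition that
contains~$t$, and set
\[
  F(x, t) = \liminf_{j \to \infty}
  \frac{\int_{\Theta_j(t)} \phi_x\, d\nu}{\nu(\Theta_j(t))},\qquad
  D(x, t) = \liminf_{j \to \infty}
  \frac{\nu(\Theta_j(t) \cap \{\phi_x > 0\})}{\nu(\Theta_j(t))}.
\]
For a fixed part, the first quotient is continuous in~$x$ and the
second is lower semicontinuous, so~$F$ and~$D$ are jointly measurable.
Let $I_t = \{\, x : D(x, t) > 1/2\,\}$. If~$x$ and~$y$ are adjacent,
then $\{\phi_x > 0\} \cap \{\phi_y > 0\}$ is null, and
so~$D(x, t) + D(y, t) \leq 1$. Thus~$I_t$ is independent for
\emph{every}~$t$.

By martingale convergence, for each~$x$ and almost all~$t$ we have
$F(x, t) = \phi_x(t)$, and~$x \in I_t$ exactly when~$\phi_x(t) > 0$.
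So for almost all~$t$ the function~$F(\cdot, t)$ vanishes almost
everywhere outside~$I_t$. Tonelli's theorem and the Cauchy-Schwarz
inequality give
\[
  \iint A = \int \Bigl(\int F(x, t)\, d\omega(x)\Bigr)^2 d\nu(t)
  \leq \int \omega(I_t) \int F(x, t)^2\, d\omega(x)\, d\nu(t)
  \leq \alpha_\omega(G),
\]
since $\iint F^2\, d\omega\, d\nu = \int A(x, x)\, d\omega(x) = 1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The limit graph}
\label{sec:limit}

A \defi{measured graph} is a compact metric space~$V$ with a Borel
probability measure~$\omega$ and a symmetric probability measure~$\nu$
on~$V \times V$, the \defi{edge measure}, whose marginals
are~$\omega$. Its \defi{adjacency operator} is the self-adjoint
operator~$T$ on~$L^2(V)$ with $(Tf, g) = \int f(x) g(y)\, d\nu(x, y)$.
Products of measured graphs carry the product measures.

A Borel set~$A$ is \defi{essentially independent}
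if~$\nu(A \times A) = 0$. The \defi{neighborhood} of a Borel set~$A$
is $\Gamma(A) = \{T\one_A > 0\}$, defined up to a null set. Thus
$\nu(A \times B) = 0$ exactly when $B \cap \Gamma(A)$ is null. Also
$\omega(\Gamma(A)) \geq \int T\one_A\, d\omega = \omega(A)$.

\subsection{The sphere}

On~$S^{n-1}$ the edge measure is the law of $(\sigma x, \sigma y)$,
where~$x$, $y$ is any orthogonal pair and~$\sigma \in \orto(n)$ is
Haar distributed. The next lemma is a standard lifting argument
(cf.~\cite{IT}).

\begin{lemma}
\label{lem:lifting}
An essentially independent subset of~$S^{n-1}$ has measure at
most~$m_0$. If~$k$ essentially independent sets cover almost all
of~$S^{n-1}$, then~$\chim(G_n) \leq k$.
\end{lemma}

\begin{proof}
Give~$\orto(n)$ a bi-invariant Riemannian metric. The Borel sets of
density~$1$ at the identity form a proper filter that contains all
sets of full measure; extend it to an ultrafilter~$\mathcal{U}$ of
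Borel sets. For a Borel set~$J \subseteq S^{n-1}$, let~$J^*$ consist
of the~$x$ for which $\{\, \sigma : \sigma x \in J\,\} \in \mathcal{U}$.
Apply Lebesgue's density theorem to
$\{\, \sigma : \sigma e_1 \in J\,\}$ and translate on the right. This
shows that, for almost all~$x$, the set
$\{\, \sigma : \sigma x \in J\,\}$ has density~$\one_J(x)$ at the
identity. So~$J^*$ differs from~$J$ by a null set.

If~$J$ is essentially independent and~$x \cdot y = 0$, then
$\{\, \sigma : \sigma x, \sigma y \in J\,\}$ is null, so~$x$ and~$y$
are not both in~$J^*$. Hence~$J^*$ is independent. If $J_1$,
\dots,~$J_k$ cover almost all of the sphere, then for every~$x$ the
sets $\{\, \sigma : \sigma x \in J_i\,\}$ cover almost all
of~$\orto(n)$, and one of them is in~$\mathcal{U}$. So the~$J_i^*$
cover the sphere.
\end{proof}

The union of an open orthant and its negative is independent, and
therefore
\begin{equation}
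\label{eq:orthants}
  m_0 \geq 2^{1-n}\qquad\text{and}\qquad \chim(G_n) \leq 2^{n-1}.
\end{equation}
We also need a form of the no-homomorphism lemma of Albertson and
Collins~\cite{AC}.

\begin{lemma}
\label{lem:sphere-local}
If~$A \subseteq S^{n-1}$ is essentially independent, then
\begin{equation}
\label{eq:local}
  \omega(A) \leq m_0\, \omega(A \cup \Gamma(A)).
\end{equation}
\end{lemma}

\begin{proof}
Let~$J$ be a Borel independent set. For each~$\sigma \in \orto(n)$ the
set $A \cup (\sigma J \setminus \Gamma(A))$ is essentially
independent, so its measure is at most~$m_0$. Averaging over~$\sigma$
gives
$\omega(A) + \omega(J) (1 - \omega(A \cup \Gamma(A))) \leq m_0$. Now
let~$\omega(J) \to m_0$.
\end{proof}

\subsection{Residues}

For~$Q > 1$ set
\[
  \eta(Q) = \bigl(Q^{(n-2)/2} + Q^{(n-4)/2} + \cdots
  + Q^{-(n-2)/2}\bigr)^{-1}.
\]
This function decreases to~$0$ as~$Q$ increases.

\begin{lemma}
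\label{lem:spectral}
Let~$\mm$ be a nonzero proper ideal of~$\Ocal$, and join two primitive
vectors of~$(\Ocal / \mm)^n$ when their inner product is~$0$, allowing
loops. This graph is regular, and its normalized adjacency operator
has norm at most $\max_{\pp \mid \mm} \eta(\Nm \pp)$ on functions of
mean zero.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem the operator is a tensor product, so
we may assume~$\mm = \pp^j$. Let~$Q = \Nm \pp$. There are
$Q^{jn} (1 - Q^{-n})$ vertices, each of degree
$Q^{j(n-1)} (1 - Q^{1-n})$. The solutions of two homogeneous linear
equations contain a direct summand of rank~$n - 2$, so any two
vertices have at least $Q^{j(n-2)} (1 - Q^{2-n})$ common neighbors.
The square of the operator is therefore a convex combination of the
projection onto the constants and a symmetric stochastic matrix, in
which the projection has weight
\[
  \frac{(1 - Q^{-n}) (1 - Q^{2-n})}{(1 - Q^{1-n})^2} = 1 - \eta(Q)^2.
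  \qedhere
\]
\end{proof}

Give~$\Phat$ the normalized Haar measure. For~$u \in \Phat$, the
module $u^\perp \subseteq \Ohat^n$ is a direct summand of rank~$r$,
and its primitive vectors have Haar measure~$\zeta_K(r)^{-1} > 0$.
Define the edge measure of~$\Phat$ by choosing~$u$ uniformly and then
choosing a primitive vector of~$u^\perp$ uniformly. Modulo~$\mm$ this
gives a uniform edge of the graph of Lemma~\ref{lem:spectral}.
So~$\Phat$ is a measured graph, and by~\eqref{eq:no-small-primes} its
adjacency operator has norm at most~$\eta = \eta(7)$ on functions of
mean zero. Note that
\begin{equation}
\label{eq:eta}
  1/\eta \geq 8 \cdot 7^{(n-4)/2} > 2^{n-1} - 1\qquad\text{for all~$n \geq 3$.}
\end{equation}

\begin{lemma}
\label{lem:residue-local}
If~$A$, $B \subseteq \Phat$ both have measure at least~$2^{1-n}$, then
$\nu(A \times B) > 0$. Every essentially
independent~$A \subseteq \Phat$ satisfies~\eqref{eq:local}.
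\end{lemma}

\begin{proof}
Suppose that~$A$ and~$B$ have measures~$a$, $b > 0$ and that
$\nu(A \times B) = 0$. Then $ab = -(T(\one_A - a), \one_B - b)$,
whence
\[
  ab \leq \eta^2 (1 - a) (1 - b).
\]
With~\eqref{eq:eta} this gives the first statement. For the second we
may assume~$a > 0$. Take for~$B$ the complement of~$\Gamma(A)$. Then
$a \leq b \leq 1 - a$, so $a (1 - a) \leq b (1 - b)$, and the
displayed inequality yields $a \leq \eta (1 - b)$. Hence
$a \leq \frac{\eta}{1 + \eta}\, \omega(A \cup \Gamma(A))$, and
$\eta / (1 + \eta) \leq 2^{1-n} \leq m_0$.
\end{proof}

\subsection{The product}

The \defi{limit graph} is $\Omega = (S^{n-1})^d \times \Phat$. The
proof of part~(i) below adapts the decomposition used by
Zhang~\cite{Zhang} and Zhu~\cite{Zhu} for products of finite graphs.

\begin{theorem}
\label{thm:limit}
\textup{(i)} An essentially independent subset of~$\Omega$ has measure
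at most~$m_0$. \textup{(ii)} If~$k$ essentially independent sets cover
almost all of~$\Omega$, then~$k \geq \chim(G_n)$.
\end{theorem}

\begin{proof}
For independent Haar-distributed~$\sigma_2$, $\sigma_3 \in \orto(n)$,
consider the map $(x, u) \mapsto (x, \sigma_2 x, \sigma_3 x, u)$
from~$S^{n-1} \times \Phat$ to~$\Omega$. On average it pushes the
vertex and edge measures forward to those of~$\Omega$. So, almost
surely, an essentially independent set pulls back to one, and an
almost-everywhere cover pulls back to one; the measure of a set is the
expected measure of its preimage. It is therefore enough to prove both
statements for~$S^{n-1} \times \Phat$.

(i) Let~$T_1$ and~$T_2$ be the adjacency operators of the two factors,
each acting on its own variable, and write
$\Gamma_i(A) = \{T_i \one_A > 0\}$. We ignore null sets. If~$I$ is
essentially independent, then $(T_1 \one_I, T_2 \one_I) = 0$,
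so~$\Gamma_1(I)$ and~$\Gamma_2(I)$ are disjoint. Put
$A = I \setminus \Gamma_1(I)$ and $B = I \cap \Gamma_1(I)$. Then
\[
  (T_1 \one_A, \one_I) = (\one_A, T_1 \one_I) = 0\qquad\text{and}\qquad
  (T_2 \one_B, \one_I) = (\one_B, T_2 \one_I) = 0.
\]
So~$A$, $B$, $\Gamma_1(A)$, and~$\Gamma_2(B)$ are pairwise disjoint.
Moreover, almost all sections of~$A$ along~$S^{n-1}$ and of~$B$
along~$\Phat$ are essentially independent.
Integrating~\eqref{eq:local} over the sections gives
\[
  \omega(I) \leq m_0\, \omega(A \cup \Gamma_1(A))
  + m_0\, \omega(B \cup \Gamma_2(B)) \leq m_0.
\]

(ii) By~\eqref{eq:orthants} we may assume~$k \leq 2^{n-1}$. Call the
sets~$I_1$, \dots,~$I_k$, and let~$J_i$ consist of
the~$x \in S^{n-1}$ whose section $(I_i)_x \subseteq \Phat$ has
measure at least~$1/k$. The~$J_i$ cover almost all of the sphere. We
have
\[
  0 = \nu(I_i \times I_i)
  = \int \nu\bigl((I_i)_x \times (I_i)_y\bigr)\, d\nu(x, y),
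\]
and by Lemma~\ref{lem:residue-local} the integrand is positive
on~$J_i \times J_i$. So each~$J_i$ is essentially independent, and
Lemma~\ref{lem:lifting} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lattices and points of bounded height}
\label{sec:heights}

Embed~$K^n$ in~$K_\infty^n = (\R^n)^d$ by
$x \mapsto (x^{(1)}, \ldots, x^{(d)})$, where~$x^{(1)} = x$ and the
other components are the conjugates of~$x$. Write
$\|x\| = \max_v |x^{(v)}|$ and $h(x) = (\prod_v |x^{(v)}|)^{1/d}$.
For an $r$-tuple $\by = (y_1, \ldots, y_r)$ of vectors, let~$z(\by)$
be their cross product, that is, the vector of signed maximal minors.

\subsection{Geometry of numbers}

By a \defi{lattice} we mean a finitely generated $\Ocal$-submodule
$\Lambda$ of~$K^n$. It is free, say of rank~$s$, and it is discrete in
its real span, which has dimension~$ds$. Let~$\ell_i(\Lambda)$ be the
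least~$t$ such that~$\Lambda$ has~$i$ vectors of norm at most~$t$ that
are linearly independent over~$K$. Multiplying by a $\Z$-basis
of~$\Ocal$, we see that the usual successive minima are comparable to
the~$\ell_i$, each repeated~$d$ times. So Minkowski's second theorem
reads
\begin{equation}
\label{eq:minkowski}
  (\ell_1(\Lambda) \cdots \ell_s(\Lambda))^d \asymp \covol \Lambda.
\end{equation}
Also,~$\Lambda$ has a fundamental domain of
diameter~$O(\ell_s(\Lambda))$. So if~$\ell_s(\Lambda) \ll t$ and~$C$
is a convex subset of the real span with diameter~$O(t)$, then
\begin{equation}
\label{eq:count}
  |C \cap \Lambda| = \frac{\vol C + O(\ell_s(\Lambda)\, t^{ds-1})}{\covol \Lambda},
\end{equation}
and the same holds for every translate of~$\Lambda$ in that span.

By the unit theorem, every nonzero ideal has a generator whose
conjugates are comparable in size. Hence, for~$e \neq 0$ and
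all~$t > 0$,
\begin{equation}
\label{eq:multiples}
  |\{\, y \in e\Ocal^s : 0 < \|y\| \leq t\,\}| \ll t^{ds} (\Nm e)^{-s}.
\end{equation}

For primitive~$x \in \Ocal^n$, the lattice
$\Lambda_x = \{\, y \in \Ocal^n : x \cdot y = 0\,\}$ is a direct
summand of rank~$r$. It has a basis with cross product~$x$, so
$\covol \Lambda_x \asymp h(x)^d$.

\begin{lemma}
\label{lem:hecke}
Let~$\Lambda$ be a lattice of rank~$s \geq 2$ and let~$q$ be a
rational prime that is inert in~$K$. For a line~$c$
in~$\Lambda / q\Lambda$, let~$\Lambda_c$ be its preimage in~$\Lambda$,
and put $\rho = (\covol \Lambda_c)^{1/(ds)}$. If
$\ell_s(\Lambda) \leq \theta \rho < q\, \ell_1(\Lambda)$, then
$\ell_s(\Lambda_c) \ll \theta^{1-s} \rho$ for all but a
fraction~$O(\theta^{ds})$ of the lines~$c$.
\end{lemma}

\begin{proof}
The index of~$\Lambda_c$ is~$q^{d(s-1)}$, and there are at least that
many lines. By~\eqref{eq:count}, the lattice~$\Lambda$ has
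$O(\theta^{ds} q^{d(s-1)})$ nonzero vectors of norm at
most~$\theta\rho$. None is in~$q\Lambda$, so each lies in exactly
one~$\Lambda_c$. For all other lines
$\ell_1(\Lambda_c) > \theta\rho$, and we apply~\eqref{eq:minkowski}.
\end{proof}

\subsection{Weak limits}

As in Schanuel~\cite{Schanuel}, fix a half-open fundamental
parallelogram~$\Pi$ for the logarithmic unit lattice of~$K$, and let
\[
  \Dcal = \{\, x \in K_\infty^n : 0 < h(x) \leq 1\text{ and }
  (\log(|x^{(v)}| / h(x)))_v \in \Pi\,\}.
\]
This set is bounded and invariant under~$\orto(n)^d$, and it has
positive volume and null boundary. Let~$P_H$ be the set of primitive
vectors of~$\Ocal^n$ in~$H\Dcal$. Each line of height at most~$H$
meets~$P_H$ in exactly one pair~$\pm x$. So~$x \mapsto x / |x|$ is an
isomorphism from the orthogonality graph on~$P_H$ to~$G_n[U_H]$.

Let $\X = K_\infty^n \times \Ohat^n$, and let~$\mu$ be the product of
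Lebesgue measure and the Haar probability measure. For~$y \in \Ocal^n$
write $[y] = (y / H, y) \in \X$, and for~$A \subseteq P_H$ set
\[
  \mu_A = \covol(\Ocal^n)\, H^{-dn} \sum_{y \in A} \delta_{[y]}.
\]
As~$H \to \infty$, the measure~$\mu_{P_H}$ converges weakly to the
restriction of~$\mu$ to~$\Dcal \times \Phat$. Indeed,
by~\eqref{eq:count} the points of~$\Ocal^n$ equidistribute in~$\X$.
This handles the primes of norm at most any given~$M$, and
by~\eqref{eq:multiples} the other primes remove only
$O(H^{dn} \sum_{\Nm\pp > M} (\Nm\pp)^{-n})$ points.

Hence, given sets~$A_H \subseteq P_H$, some subsequence of~$\mu_{A_H}$
converges weakly to~$a\mu$, where $a\colon \X \to [0,1]$ is a Borel
function that vanishes outside~$\Dcal \times \Phat$. Normalizing the
$d$ real components of a vector defines a map from
$\Dcal \times \Phat$ to~$\Omega$ that carries the normalized
measure~$\mu$ to~$\omega$. Let $\bar{a}\colon \Omega \to [0,1]$ be the
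conditional expectation of~$a$ with respect to this map. Along the
subsequence,
\begin{equation}
\label{eq:density}
  |A_H| / |P_H| \to \int \bar{a}\, d\omega.
\end{equation}

\begin{theorem}
\label{thm:transfer}
If the sets~$A_H \subseteq P_H$ contain no orthogonal pairs and
$\mu_{A_H} \to a\mu$ along a sequence~$H \to \infty$, then
$\{\bar{a} > 0\}$ is essentially independent in~$\Omega$.
\end{theorem}

The difficulty is that the graph is sparse: it has about~$H^{dn}$
vertices and degrees about~$H^{d(n-2)}$. We will split the neighbors
of each vertex according to their class in projective space modulo a
prime~$q$ slightly smaller than~$H$. Inside one class, the $r$-tuples
that have a common neighbor form a set of \emph{positive} density,
described essentially by congruences, and this makes a moment
computation possible. Lemma~\ref{lem:spectral} modulo~$q$ then lets us
recombine the classes.

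\subsection{Flags and cells}
\label{sec:flags}

{\sl From now on we fix a Lipschitz function
$w\colon K_\infty^n \to [0,1]$ with compact support in~$\{h > 0\}$,
and a cube $\B = [-b, b)^{dn}$, with~$b$ an integer, that
contains~$\Dcal$. Implied constants may depend on~$n$, $w$, and~$\B$;
any other dependence is shown by a subscript. The symbol~$o(1)$ refers
to~$H \to \infty$ with all other parameters fixed.}

Let~$R$ be a large number. By the prime number theorem in arithmetic
progressions, for large~$H$ there is a rational prime~$q$, inert
in~$K$, with $H / (2R) \leq q \leq H / R$. Set
\[
  N = (H / q)^{r-1} \asymp R^{r-1}\qquad\text{and}\qquad
  F = H^{dn} q^{d(r-1)}.
\]
Let~$\Qcal$ be the set of lines in~$(\Ocal / q)^n$, so
$|\Qcal| = (1 + o(1)) q^{dr}$. For~$c \in \Qcal$, let
$L_c \subseteq \Ocal^n$ be the preimage of~$c$, and set
$Y = H^{dn} / \covol L_c \asymp H^{dn} q^{-dr}$. Since~$L_c$
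contains~$q\Ocal^n$, it has~$O(Y)$ points in~$H\B$.

If~$x$ is primitive and~$c$ is orthogonal to~$x$ modulo~$q$, write
$c \perp x$ and $\Lambda_{x,c} = \Lambda_x \cap L_c$. The lines
$c \perp x$ are the lines of~$\Lambda_x / q\Lambda_x$, and there are
$(1 + o(1)) q^{d(r-1)}$ of them. The lattice~$\Lambda_{x,c}$ has a
basis with cross product~$q^{r-1} x$. We call~$(x, c)$ a \defi{flag}
if moreover $x / H \in \supp w$. There are~$O(F)$ flags, and for each
of them
\begin{equation}
\label{eq:covolume}
  \covol \Lambda_{x,c} \asymp H^d q^{d(r-1)} = H^{dr} N^{-d}.
\end{equation}

Call a line~$c$ \defi{good} if $\ell_n(L_c) \leq H^{1 - 1/(2n)}$, and
call a flag~$(x, c)$ \defi{good} if
$\ell_r(\Lambda_{x,c}) \leq H R^{-1/5}$. Other lines and flags are
\defi{bad}.

\begin{lemma}
\label{lem:good}
If~$R$ is large enough, then there are~$o(|\Qcal|)$ bad lines and at
most $(O(1/R) + o(1)) F$ bad flags.
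\end{lemma}

\begin{proof}
For lines, apply Lemma~\ref{lem:hecke} to~$\Ocal^n$ with
$\rho \asymp q^{r/n}$ and $\theta = H^{-1/(2n^2)}$.

For flags, apply it to~$\Lambda_x$ with $\rho \asymp H R^{-(r-1)/r}$
and $\theta = R^{-1/(2r)}$. Then $\theta^{dr} \leq 1/R$ and
$\theta^{1-r} \rho \ll H R^{-1/4}$, as required. To check the
hypothesis, note that $\theta\rho \asymp_R H \asymp_R q$, and that
$\ell_r(\Lambda_x) \ll H / \ell_1(\Lambda_x)^{r-1}$
by~\eqref{eq:minkowski}. So the hypothesis holds as soon
as~$\ell_1(\Lambda_x)$ exceeds a constant depending on~$R$. The
remaining~$x$ lie in finitely many hyperplanes, so there
are~$o(H^{dn})$ of them.
\end{proof}

Let~$M$ be a positive integer and~$m = M!$. Cut~$\B$ into half-open
cubes of side~$1/m$. An \defi{$M$-cell} is the product of one of these
cubes and a coset of~$m\Ohat^n$. We say that~$y \in \Ocal^n$ lies in a
cell~$Z$ if~$[y] \in Z$, and we regard~$\one_Z$ as a function
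on~$\Ocal^n$ accordingly.

For a fixed positive integer~$W$ and large~$H$, the prime~$q$ does not
divide~$W$, so $L_c / WL_c = (\Ocal / W)^n$. By~\eqref{eq:count}, for
each of the cubes~$C$ and each residue~$u$, uniformly in good
lines~$c$,
\begin{equation}
\label{eq:line-equi}
  |\{\, y \in L_c \cap HC : y \equiv u \bmod W\,\}|
  = (1 + o(1))\, Y \vol(C) (\Nm W)^{-n}.
\end{equation}

We will compare a discrete and a continuous Radon transform. For a
flag~$(x, c)$ and a finitely supported function~$g$ on~$L_c$, set
\[
  \Scal g(x, c) = \frac{\covol \Lambda_{x,c}}{H^{dr}}
  \sum_{y \in \Lambda_{x,c}} g(y).
\]
For~$(\xi, u) \in \X$ with~$h(\xi) > 0$ and~$u \in \Phat$, and for a
Borel function~$f \geq 0$ on~$\X$, let $\Rcal f(\xi, u)$ be the
integral of~$f$ over $\prod_v (\xi^{(v)})^\perp \times u^\perp$, with
Lebesgue measure on the hyperplanes and the Haar probability measure
on~$u^\perp$. Since~$q \nmid m$, the quotient
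$\Lambda_{x,c} / m\Lambda_{x,c}$ is the set of all residues modulo~$m$
that are orthogonal to~$x$. Applying~\eqref{eq:count} to the cosets
of~$m\Lambda_{x,c}$ gives, for every good flag and every $M$-cell~$Z$,
\begin{equation}
\label{eq:flag-equi}
  \Scal \one_Z(x, c) = \Rcal \one_Z([x]) + O_M(R^{-1/5}).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A mean-square estimate}
\label{sec:mean-square}

\begin{theorem}
\label{thm:mean-square}
For every~$\epsilon > 0$ there are~$M_0$ and~$R_0$ such that the
following holds if $M \geq M_0$, $R \geq R_0$, and~$H$ is large enough
in terms of~$\epsilon$, $M$, and~$R$. If for each~$c \in \Qcal$ the
function $g_c\colon L_c \to [-1,1]$ vanishes outside~$H\B$ and has sum
zero over each $M$-cell, then
\[
  \sum_{(x, c)\ \mathrm{good}} w(x/H)\, |\Scal g_c(x, c)|^2 \leq \epsilon F.
\]
\end{theorem}

The proof expands the square into a sum over $r$-tuples and sorts the
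tuples by their determinant, in the spirit of Rogers's mean value
formula~\cite{Rogers}. We first isolate the local computation.
For~$0 \neq \lambda \in \Ocal$ and~$u \in \Ohat^n$,
let~$p_\lambda(u)$ be the probability that~$\lambda$ divides
$z(u, u_2, \ldots, u_r)$ when~$u_2$, \dots,~$u_r \in \Ohat^n$ are
independent and uniform. Set
$\rho_\lambda(u) = (\Nm\lambda)^2 p_\lambda(u)$.

\begin{lemma}
\label{lem:local-density}
For all~$t > 0$ we have
$\sum_{0 < \|\lambda\| \leq t} \E_u\, \rho_\lambda(u)^{5/4} \ll t^d$.
\end{lemma}

\begin{proof}
Fix a prime~$\pp$ of norm~$Q$, and let~$u_1 = u$, $u_2$, \dots,~$u_r$
be independent and uniform in~$\Ocal_\pp^n$. The valuation of a vector
is the least valuation of its coordinates. Almost surely, the quotient
of~$\Ocal_\pp^n$ by the saturated span of~$u_1$, \dots,~$u_{i-1}$ is
free of rank~$l = n - i + 1$, and the image of~$u_i$ in it is uniform.
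Let~$X_l$ be the valuation of this image. The cross product has
valuation $X_n + \cdots + X_2$. The variables~$X_2$, \dots,~$X_r$ are
independent of each other and of~$u$, and $X_l \geq j$ has
probability~$Q^{-lj}$ for~$j \geq 0$.

Conditioning on everything but~$X_2$, we find that, given~$u$, the
cross product is divisible by~$\pp^j$ with probability at most
\[
  Q^{-2j} Q^{2X_n} \prod_{l=3}^r \E\, Q^{2X_l}
  \leq Q^{-2j} Q^{2X_n} (1 + O(1/Q)).
\]
Since~$n \geq 3$, we have $\E\, Q^{5X_n/2} \leq 1 + O(Q^{-1/2})$.
Different primes are independent, so there is a constant~$C_1$ with
\[
  \E_u\, \rho_\lambda(u)^{5/4}
  \leq \prod_{\pp \mid \lambda} (1 + C_1 (\Nm\pp)^{-1/2}).
\]
Expand the product over the squarefree divisors of~$\lambda$ and sum
over~$\lambda$ using~\eqref{eq:multiples}. The result is
$O(t^d) \prod_\pp (1 + C_1 (\Nm\pp)^{-3/2})$, and this product
converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean-square}]
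All tuples~$\by = (y_1, \ldots, y_r)$ in this proof have their entries
in~$H\B$. For large~$R$, by~\eqref{eq:count} and~\eqref{eq:covolume},
the lattice of a good flag has~$\asymp N^d$ points in~$H\B$. The sum
in the theorem is therefore~$O(F\Sigma)$, where
\[
  \Sigma = \frac{1}{F N^{dr}} \sum_{(x, c)\ \mathrm{good}} w(x/H)
  \sum_{\by \in \Lambda_{x,c}^r} g_c(y_1) g_c(y_2).
\]
We bound~$\Sigma$ using two more parameters, a small~$\tau > 0$ and a
large integer~$M_1$. The following consequence of~\eqref{eq:count}
will be used twice:
\begin{equation}
\label{eq:tuples}
\begin{gathered}
  \text{a lattice of rank~$r$ and covolume $\asymp H^{dr} N^{-d}$ contains}\\
  \text{$O(N^{dr})$ linearly independent tuples.}
\end{gathered}
\end{equation}
Indeed, if there is one such tuple, then~$\ell_r \ll H$, and the
lattice has~$O(N^d)$ points in~$H\B$.

\medskip\noindent
\textsl{Step 1: sorting by determinant.}
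If~$(x, c)$ is a flag and~$\by \in \Lambda_{x,c}^r$, then
\[
  z(\by) = q^{r-1} \lambda x,
\]
where~$\lambda \in \Ocal$ is the determinant of~$\by$ in a basis
of~$\Lambda_{x,c}$. For each~$v$, the number $|\lambda^{(v)}| / N$ is
comparable to the volume of the parallelepiped spanned by the
vectors~$y_i^{(v)} / H$. In particular $\|\lambda\| \leq C_0 N$ for a
constant~$C_0$. Let
\[
  \Lcal = \{\, \lambda \in \Ocal :
  \tau N \leq |\lambda^{(v)}| \leq C_0 N\text{ for all~$v$}\,\}.
\]
This is a subset of a finite set that depends only on~$R$.

For a good flag, the lattice $H^{-1} \Lambda_{x,c}$ has a fundamental
domain of volume~$\asymp N^{-d}$ and diameter~$O(R^{-1/5})$. Attach a
copy of it to each~$y_i / H$. The tuples with~$\lambda \notin \Lcal$
then give disjoint subsets of a fixed ball, on each of which one of
the~$d$ real determinants is~$O(\tau + R^{-1/5})$. So there are at
most $\psi(\tau + R^{-1/5}) N^{dr}$ such tuples, where~$\psi$ is a
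function independent of the flag with~$\psi(t) \to 0$ as~$t \to 0$. We
discard these tuples. We then add the tuples with~$\lambda \in \Lcal$
that belong to bad flags. By~\eqref{eq:tuples} and
Lemma~\ref{lem:good}, this changes~$\Sigma$ by $O(1/R) + o(1)$.

What remains is a sum over the triples $(\lambda, c, \by)$ with
$\lambda \in \Lcal$ and~$\by \in L_c^r$ for which
\[
  x = z(\by) / (q^{r-1} \lambda)
\]
is a primitive vector of~$\Ocal^n$ with~$x / H \in \supp w$. Every
such triple occurs. Indeed,~$x$ is orthogonal to every~$y_i$,
so~$c \perp x$ unless all~$y_i$ lie in~$q\Ocal^n$. In that case~$q^r$
divides~$z(\by)$, so~$q$ divides~$\lambda$, which is impossible for
large~$H$. The weight of a triple is
\[
  w(x/H) = w_\lambda(\by / H),\qquad\text{where}\quad
  w_\lambda(\mathbf{t}) = w(N \lambda^{-1} z(\mathbf{t})),
\]
and~$w_\lambda$ has Lipschitz constant~$O(1/\tau)$ on~$\B^r$.

\medskip\noindent
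\textsl{Step 2: relaxing primitivity.}
We now ask only that~$x$ be integral and divisible by no prime of norm
at most~$M_1$. Let us count the new triples of nonzero weight. Those
with all~$y_i \in q\Ocal^n$ number $O_R(|\Qcal|) = o(F)$. For any
other, write $x = e x_0$ with~$x_0$ primitive and~$\Nm e > M_1$.
Then~$c \perp x_0$, and~$\by$ has determinant~$\lambda e$
in~$\Lambda_{x_0,c}$. By the theory of elementary divisors,~$\by$ lies
in a sublattice of~$\Lambda_{x_0,c}$ of determinant~$e$, and the
covolume of this sublattice is
\[
  \asymp \Nm(e)\, h(x_0)^d q^{d(r-1)} = h(x)^d q^{d(r-1)}
  \asymp H^{dr} N^{-d}.
\]

Fix the ideal~$(e)$. By~\eqref{eq:multiples} there are
$O(H^{dn} (\Nm e)^{-n})$ choices of~$x$, and then
$O(q^{d(r-1)})$ choices of~$c$. By the Hermite normal form there are
at most $t_r(e) (\Nm e)^{r-1}$ sublattices of determinant~$e$,
where~$t_r(e)$ counts the ordered factorizations of~$(e)$ into~$r$
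ideals. Each contains~$O(N^{dr})$ of our tuples by~\eqref{eq:tuples},
and~$\lambda$ is determined by~$x$ and~$\by$. So the new triples
change~$\Sigma$ by $O(\varphi(M_1)) + o(1)$, where
\[
  \varphi(M_1) = \sum_{\Nm e > M_1} t_r(e) (\Nm e)^{-2}
\]
is a tail of the convergent series for~$\zeta_K(2)^r$. The implied
constant does not depend on~$R$.

For~$\by \in L_c^r$, the vector~$z(\by)$ is always divisible
by~$q^{r-1}$. Also,~$q$ is coprime to~$\lambda$ and to~$m_1 = M_1!$
for large~$H$. So the relaxed condition says that~$z(\by)$ is
divisible by~$\lambda$, but not by~$\lambda\pp$ for any~$\pp$ of norm
at most~$M_1$. Its indicator~$\kappa_\lambda(\by)$ depends only
on~$\by$ modulo~$\lambda m_1$. Since $|\Qcal| Y^r \asymp F N^{dr} N^d$,
we have shown that
\begin{equation}
\label{eq:sigma}
  \Sigma \ll \psi(\tau + R^{-1/5}) + \frac{1}{R} + \varphi(M_1)
  + \E_c\, N^d \sum_{\lambda \in \Lcal} |E_{\lambda,c}| + o(1),
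\end{equation}
where
\[
  E_{\lambda,c} = Y^{-r} \sum_{\by \in L_c^r} g_c(y_1) g_c(y_2)\,
  w_\lambda(\by / H)\, \kappa_\lambda(\by).
\]

\medskip\noindent
\textsl{Step 3: averaging over the determinant.}
Since~$E_{\lambda,c} = O(1)$, the bad lines contribute~$o(1)$
to~\eqref{eq:sigma}. Fix a good line~$c$. Let~$W$ be a positive
integer, independent of~$H$, that is divisible by~$m$ and by
every~$\lambda m_1$ with~$\lambda \in \Lcal$. For each of the
cubes~$C$ of side~$1/m$ and each~$u \in \Ohat^n$, let~$\gamma_C(u)$ be
the average of~$g_c$ over the~$y \in L_c \cap HC$ congruent to~$u$
modulo~$W$. Let~$\gamma_{C,\lambda}$ be the conditional expectation
of~$\gamma_C$ given the residue modulo~$\lambda m_1$. Both functions
are bounded by~$1$.

Replace~$w_\lambda$ by a constant on each product of~$r$ cubes, which
changes it by~$O(1/(\tau m))$. Sum over~$y_1$ first,
using~\eqref{eq:line-equi} and the periodicity of~$\kappa_\lambda$;
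this replaces~$g_c(y_1)$ by~$\gamma_{C,\lambda}$. Then take absolute
values, bound~$\kappa_\lambda$ by the indicator
of~$\lambda \mid z(\by)$, and sum over~$y_2$, \dots,~$y_r$
using~\eqref{eq:line-equi} again. We get
\[
  |E_{\lambda,c}| \ll \E_{C,u}\, p_\lambda(u)
  \bigl(|\gamma_{C,\lambda}(u)| + (\tau m)^{-1}\bigr) + o(1).
\]
For~$\lambda \in \Lcal$ we have $\Nm\lambda \geq (\tau N)^d$, so
$N^d p_\lambda \leq \tau^{-2d} N^{-d} \rho_\lambda$. Also
$|\Lcal| \ll N^d$. H\"older's inequality with exponents~$5/4$ and~$5$,
Lemma~\ref{lem:local-density}, and the bound
$|\gamma_{C,\lambda}|^5 \leq |\gamma_{C,\lambda}|^2$ now give
\begin{equation}
\label{eq:holder}
  N^d \sum_{\lambda \in \Lcal} |E_{\lambda,c}| \ll_\tau
  \Bigl(\E_C\, N^{-d} \sum_{\lambda \in \Lcal}
  \E_u |\gamma_{C,\lambda}(u)|^2\Bigr)^{1/5} + \frac{1}{m} + o(1).
\end{equation}

Expand~$\gamma_C$ in characters of~$(\Ocal / W)^n$. The
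\defi{conductor} of a character is the largest ideal~$\ff$ such that
the character is trivial on~$\ff\Ocal^n$. The
function~$\gamma_{C,\lambda}$ consists of the terms with
$\ff \mid \lambda m_1$. If~$\Nm\ff \leq M$, then~$\ff$ divides~$m$,
and the coefficient is~$o(1)$ by~\eqref{eq:line-equi}, because~$g_c$
has sum zero over each $M$-cell. If~$\Nm\ff > M$, then
$\ff \mid \lambda m_1$ forces~$\lambda$ to lie in a fixed ideal of
norm greater than~$M / \Nm m_1$. By~\eqref{eq:multiples} this happens
for $O(N^d \Nm(m_1) / M)$ elements of~$\Lcal$. Parseval's identity
gives
\[
  N^{-d} \sum_{\lambda \in \Lcal} \E_u |\gamma_{C,\lambda}(u)|^2
  \ll \frac{\Nm m_1}{M} + o(1).
\]

Combining this with~\eqref{eq:sigma} and~\eqref{eq:holder}, we arrive
at
\[
  \Sigma \ll \psi(\tau + R^{-1/5}) + \frac{1}{R} + \varphi(M_1)
  + O_{\tau, M_1}(M^{-1/5}) + o(1),
\]
uniformly in the functions~$g_c$. Choose~$\tau$ small and~$R_0$
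and~$M_1$ large, then choose~$M_0$ large, and finally take~$H$ large.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{From finite sets to measurable sets}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:transfer}}

Write~$A = A_H$. Fix~$\epsilon > 0$, and take~$M$ and~$R$ as in
Theorem~\ref{thm:mean-square}. For a line~$c$ and an $M$-cell~$Z$,
let~$\beta_Z(c)$ be the proportion of the points of~$L_c$ in~$Z$ that
belong to~$A$, or~$0$ if there are no such points. The functions
\[
  g_c = \one_A - \sum_Z \beta_Z(c) \one_Z\qquad\text{on~$L_c$}
\]
satisfy the hypotheses of that theorem.

If~$x \in A$, then $\Scal\one_A(x, c) = 0$; this is the only place
where we use that~$A$ has no orthogonal pairs. So
by~\eqref{eq:flag-equi}, for every good flag with~$x \in A$,
\[
  \sum_Z \beta_Z(c)\, \Rcal\one_Z([x]) = -\Scal g_c(x, c) + O_M(R^{-1/5}).
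\]
The left side is~$O(1)$ for every flag. Sum over the flags
with~$x \in A$, using Theorem~\ref{thm:mean-square} and the
Cauchy-Schwarz inequality for the good ones and Lemma~\ref{lem:good}
for the bad ones. This gives
\begin{equation}
\label{eq:smoothed}
  H^{-dn} \sum_{x \in A} w(x/H) \sum_Z \Rcal\one_Z([x])\,
  \E_{c \perp x}\, \beta_Z(c)
  \ll \epsilon^{1/2} + O_M(R^{-1/5}) + o(1).
\end{equation}

View~$\beta_Z$ as a function on the nonzero vectors modulo~$q$. By
Lemma~\ref{lem:spectral}, the difference
$\E_{c \perp x}\, \beta_Z(c) - \E_c\, \beta_Z(c)$ has mean square at
most $\eta(q^d)^2 = o(1)$ as~$x$ runs over these vectors. Each residue
modulo~$q$ is taken by $O((H/q)^{dn})$ points of~$A$. So we may
replace $\E_{c \perp x}\, \beta_Z(c)$ by~$\E_c\, \beta_Z(c)$
in~\eqref{eq:smoothed}.

Every point of~$A$ lies in exactly one~$L_c$. A good line has
$(1 + o(1)) Y \mu(Z)$ points of~$L_c$ in~$Z$ by~\eqref{eq:line-equi},
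and each of the~$o(|\Qcal|)$ bad lines has~$O(Y)$. Since
$|\Qcal| Y = (1 + o(1)) H^{dn} / \covol(\Ocal^n)$, it follows that
\[
  \E_c\, \beta_Z(c) = \frac{\mu_A(Z)}{\mu(Z)} + o(1)
  \to \frac{1}{\mu(Z)} \int_Z a\, d\mu.
\]
Let~$a_M$ be the function that takes this limiting value on each
$M$-cell~$Z$ and vanishes elsewhere. The function~$\Rcal\one_Z$ is
bounded and locally constant in~$u \in \Phat$, and it is continuous
in~$\xi$ unless some~$\xi^{(v)}$ is parallel to a coordinate axis. So
we may let~$H \to \infty$ in~\eqref{eq:smoothed}. Letting
then~$R \to \infty$, we obtain
\begin{equation}
\label{eq:level-M}
  \int w\, a\, \Rcal a_M\, d\mu \ll \epsilon^{1/2}
  \qquad\text{for all~$M \geq M_0$.}
\end{equation}

Use polar coordinates $(t, \zeta) \in (0, \infty)^d \times \Omega$ on
$\{h > 0\} \times \Phat$. If~$f \geq 0$ vanishes outside
$K_\infty^n \times \Phat$, then~$\Rcal f(t, \zeta)$ is a fixed
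positive multiple of~$Tf'(\zeta)$, where~$T$ is the adjacency operator
of~$\Omega$ and
\[
  f'(\zeta) = \int f(t, \zeta)\, (t_1 \cdots t_d)^{n-2}\, dt.
\]
In particular, changing~$f$ on a null subset of
$K_\infty^n \times \Phat$ changes~$\Rcal f$ only on a null set. By
martingale convergence,~$a_M \to a$ almost everywhere. Restrict~$a_M$
to $K_\infty^n \times \Phat$, which can only decrease the integral
in~\eqref{eq:level-M}, and apply Fatou's lemma. Since~$\epsilon$ is
arbitrary, $\int w\, a\, \Rcal a\, d\mu = 0$. Since~$w$ is arbitrary,
$\int a\, \Rcal a\, d\mu = 0$, that is, $(\bar{a}, Ta') = 0$.

Finally,~$\bar{a}$ is a positive multiple of the integral
defining~$a'$ with the exponent~$n - 1$ in place of~$n - 2$. So
$\bar{a}$ and~$a'$ have the same zero set, and $\{\bar{a} > 0\}$ is
essentially independent. \qed

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
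(i) In view of~\eqref{eq:averaging} it is enough to bound the upper
limit. Take maximum independent sets~$A_H \subseteq P_H$ along a
sequence that attains it, and pass to a subsequence with
$\mu_{A_H} \to a\mu$. By~\eqref{eq:density} and
Theorems~\ref{thm:transfer} and~\ref{thm:limit},
\[
  \lim |A_H| / |P_H| = \int \bar{a}\, d\omega
  \leq \omega(\{\bar{a} > 0\}) \leq m_0.
\]

(ii) Clearly $\chi(G_n[U_H]) \leq \chi(G_n) \leq \chim(G_n)$. Suppose
that~$P_H$ can be partitioned into~$k$ independent sets for
arbitrarily large~$H$. Along a subsequence, all~$k$ associated
measures converge, say to $a_1\mu$, \dots,~$a_k\mu$. Then
$\bar{a}_1 + \cdots + \bar{a}_k = 1$ almost everywhere. So the sets
$\{\bar{a}_i > 0\}$ cover almost all of~$\Omega$, and they are
essentially independent by Theorem~\ref{thm:transfer}.
Theorem~\ref{thm:limit} gives~$k \geq \chim(G_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cp}]
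Let~$A$ be as in~(i), let~$U$ be finite, and write the restriction
of~$A$ to~$U \times U$ as $\sum_s v_s v_s^{\mathsf T}$
with~$v_s \geq 0$. The support of each~$v_s$ is independent, so the
Cauchy-Schwarz inequality gives the bound of Motzkin and
Straus~\cite{MS}:
\begin{equation}
\label{eq:motzkin-straus}
  \sum_{x,y \in U} A(x, y) \leq \alpha(G_n[U]) \sum_s |v_s|^2
  = |U|\, \alpha(G_n[U]).
\end{equation}
Taking~$U = U_H$ and using Theorem~\ref{thm:main}, we see that the
lower mean of~$A$ is at most~$m_0$.

Now let~$f$ be continuous and of positive type, and let~$f_0$ be its
objective value in~\eqref{eq:sphere-problem}. By Schoenberg's
theorem~\cite{Schoenberg},~$f - f_0$ is of positive type, so
\begin{equation}
\label{eq:lower-mean}
  |U|^{-2} \sum_{x,y \in U} f(x \cdot y) \geq f_0
\end{equation}
for all~$U$. Large random sets~$U$ show that~$f_0$ is the lower mean.
By~\cite[Theorem~1.1]{DOV}, there are feasible~$f$ of completely
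positive type with~$f_0$ arbitrarily close to~$m_0$. This proves~(i).

These functions satisfy the constraint in~(ii)
by~\eqref{eq:motzkin-straus}, so the value in~(ii) is at least~$m_0$.
By~\eqref{eq:lower-mean} it is at most $\alpha(G_n[U_H]) / |U_H|$,
which tends to~$m_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{AC}
M.O.~Albertson and K.L.~Collins, Homomorphisms of 3-chromatic graphs,
{\it Discrete Mathematics\/}~54 (1985) 127--132.

\bibitem{BNOV}
C.~Bachoc, G.~Nebe, F.M.~de Oliveira Filho, and F.~Vallentin, Lower
bounds for measurable chromatic numbers, {\it Geometric and Functional
Analysis\/}~19 (2009) 645--661.

\bibitem{Bekker}
B.~Bekker, {\it Optimization Hierarchies for Extremal Geometry through
Complete Positivity}, PhD thesis, Delft University of Technology,
2026, arXiv:2609.34845.

\bibitem{BKOV}
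B.~Bekker, O.~Kuryatnikova, F.M.~de Oliveira Filho, and J.C.~Vera,
Optimization hierarchies for distance-avoiding sets in compact spaces,
arXiv:2304.05429.

\bibitem{CV}
D.~Cherkashin and V.~Voronov, Exact chromatic numbers of small
spheres, arXiv:2611.38307, 2026.

\bibitem{Davies}
J.~Davies, Measurable obstructions for unmeasurable colourings,
arXiv:2610.12301, 2026.

\bibitem{DOV}
E.~DeCorte, F.M.~de Oliveira Filho, and F.~Vallentin, Complete
positivity and distance-avoiding sets, {\it Mathematical
Programming\/}~191 (2022) 487--558. Numbering follows the arXiv
version of 5~March 2020.

\bibitem{GZ}
C.D.~Godsil and J.~Zaks, Colouring the sphere, arXiv:1201.0486.

\bibitem{IGPBF}
A.~Ibiapina, C.~Gomes, A.~Pio, S.~Belo, and E.~Ferreira, An
orthogonality inequality in~$\mathbb{RP}^{n-1}$ and the double-cap
conjecture, arXiv:2610.27523, 2026.

\bibitem{IT}
A.~Ionescu Tulcea and C.~Ionescu Tulcea, {\it Topics in the Theory of
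Lifting}, Springer-Verlag, New York, 1969.

\bibitem{Kalai}
G.~Kalai, Some old and new problems in combinatorial geometry~I:
around Borsuk's problem, in: {\it Surveys in Combinatorics~2015},
Cambridge University Press, Cambridge, 2015, pp.~147--174.

\bibitem{KKV}
M.~Koshelev, A.~Kupavskii, and V.~Voronov, Ordinary and measurable
colorings of Euclidean three-space, arXiv:2610.18907, 2026.

\bibitem{LiSu}
S.~Li and Y.~Su, Every~$n$ points in the plane contain
$(m_1 + o(1))n$ points with no unit distance, arXiv:2610.15424, 2026.

\bibitem{MS}
T.S.~Motzkin and E.G.~Straus, Maxima for graphs and a new proof of a
theorem of Tur\'an, {\it Canadian Journal of Mathematics\/}~17 (1965)
533--540.

\bibitem{OpenAI}
OpenAI, The Euclidean plane is not five-colorable, preprint,
\texttt{github.com/openai/math}, 2026.

\bibitem{Raigorodskii}
A.M.~Raigorodskii, On a bound in Borsuk's problem, {\it Russian
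Mathematical Surveys\/}~54 (1999) 453--454.

\bibitem{Rogers}
C.A.~Rogers, Mean values over the space of lattices, {\it Acta
Mathematica\/}~94 (1955) 249--287.

\bibitem{Schanuel}
S.H.~Schanuel, Heights in number fields, {\it Bulletin de la
Soci\'et\'e Math\'ematique de France\/}~107 (1979) 433--449.

\bibitem{Schoenberg}
I.J.~Schoenberg, Positive definite functions on spheres, {\it Duke
Mathematical Journal\/}~9 (1942) 96--108.

\bibitem{Witsenhausen}
H.S.~Witsenhausen, Spherical sets without orthogonal point pairs, {\it
American Mathematical Monthly\/}~81 (1974) 1101--1102.

\bibitem{Zhang}
H.~Zhang, Independent sets in direct products of vertex-transitive
graphs, {\it Journal of Combinatorial Theory, Series~B\/}~102 (2012)
832--838.

\bibitem{Zhu}
X.~Zhu, The fractional version of Hedetniemi's conjecture is true,
{\it European Journal of Combinatorics\/}~32 (2011) 1168--1175.

\end{thebibliography}
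\end{document}
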